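# Separable algebras and Galois theory of $G$-spectra for compact Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all separable commutative algebras in compact genuine $G$-spectra, for every compact Lie group $G$. We deduce that the Galois groupoid of $G$-spectra is the étale fundamental groupoid of the Burnside ring for all compact Lie groups and all profinite groups. For finite $G$ we give a closed formula for this groupoid and determine exactly when every separable algebra comes from a finite $G$-set.

## 1. Introduction

Let $\mathrm{Sp}_G$ be the $\infty$-category of genuine $G$-spectra and $A(G)=\pi_0^G\mathbb S_G$ the Burnside ring. Let $\mathrm{Sep}(G)$ be the category of dualizable (equivalently, compact) commutative algebras in $\mathrm{Sp}_G$ that are separable in the sense of Balmer [Bal]. Its opposite is the *finite étale site* of $\mathrm{Sp}_G$. Mathew's finite covers [Mat], which define the Galois groupoid $\pi_{\le1}(\mathrm{Sp}_G)$, form a full subcategory of $\mathrm{Sep}(G)$. An algebra is *standard* if it is $\mathbb S_G^Y$ for a finite $G$-set $Y$.

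### Previous results

The best results I know of are due to Naumann, Pol and Ramzi, and concern finite groups.

* In [NPR1] they prove that every object of $\mathrm{Sep}(G)$ is standard when $G$ is a finite $p$-group, and that this fails for $C_{pq}$.
* In [NPR2] they prove $\pi_{\le1}(\mathrm{Sp}_G)\simeq\pi_{\le1}^{\text{ét}}(A(G))$ for finite $G$. They show that the components have finitely generated free profinite fundamental groups. They compute the ranks by a formula for solvable $G$, and by an algorithm in general.

The paper [NPR2] describes the calculation of the whole finite étale site as "at present untractable". It also leaves open a group-theoretic characterization of the finite groups with trivial Galois groupoid. We solve both problems and remove the finiteness hypothesis from its main theorem.

### New results

Let $G$ be a compact Lie group. All subgroups are closed, and $S(G)$ is the compact space of subgroups with the Hausdorff metric. A group is *$p$-toral* if it is an extension of a finite $p$-group by a normal torus.

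A *$p$-link* is a pair $(H,K)$ of subgroups with $H\trianglelefteq K$ and $K/H$ $p$-toral. A *link* is a $p$-link for some prime $p$. It is *toral* if $K/H$ is a torus, possibly trivial. Toral links are $p$-links for every $p$, and any other link determines its prime.

**Definition.** A *fixed-point system* is a $G$-equivariant finite covering space $X\to S(G)$, with possibly empty fibres $X_H$, together with an injection $r^K_H\colon X_K\to X_H$ for each link, such that:

* **(S1)** the image of $r^K_H$ is the fixed set $(X_H)^K$, and $r^H_H=\mathrm{id}$;
* **(S2)** the maps $r$ commute with the $G$-action;
* **(S3)** $r^H_Jr^K_H=r^K_J$ whenever all three pairs are $p$-links for the same $p$;
* **(S4)** $r^K_H(x)$ depends continuously on $(H,K,x)$.

Morphisms are continuous $G$-maps over $S(G)$ that commute with $r$. Call this category $\mathrm{Sys}(G)$.

**Theorem A.** *For every compact Lie group $G$ there is an equivalence*
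$$\mathrm{Sep}(G)^{\mathrm{op}}\simeq \mathrm{Sys}(G),\qquad R\mapsto X(R),\qquad X(R)_H=\mathrm{Hom}_{\mathrm{ring}}(\pi_0\Phi^HR,\mathbb Z).$$

**Theorem B.** *For $G$ compact Lie, $R\in\mathrm{Sep}(G)$ is a finite cover if and only if all maps $r^K_H$ of $X(R)$ are bijective. The comparison map*
$$\pi_{\le1}(\mathrm{Sp}_G)\longrightarrow\pi^{\text{ét}}_{\le1}(A(G))$$
*is an equivalence for every compact Lie group, and more generally for every compact Hausdorff group.*

For a compact Hausdorff group, such as a profinite group, $\mathrm{Sp}_G$ and $A(G)$ mean the colimits along inflation over the Lie quotients of $G$. The first colimit is taken in presentably symmetric monoidal $\infty$-categories.

Write $O^pH$ for the smallest open normal subgroup of $H$ with $p$-group quotient, and $W_GH=N_GH/H$. Write $\omega(n)$ for the number of primes dividing $n$.

**Theorem C.** *Let $G$ be finite.*

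1. *An object of $\mathrm{Sep}(G)$ amounts to the following data, subject to no relations. For each conjugacy class $(H)$ one has a finite $W_GH$-set $X_H$, and for each prime $p$ dividing $|H^{\mathrm{ab}}|$ an $N_GH$-equivariant bijection $X_H\cong (X_{O^pH})^H$.*
2. *The Galois groupoid has one component for each class $(P)$ of perfect subgroups. Its fundamental group is free profinite of rank*
$$\sum_{(H)}\big(\omega(|H^{\mathrm{ab}}|)-1\big),$$
*summed over the classes of non-perfect subgroups whose derived series ends in a conjugate of $P$.*
3. *The following are equivalent:* (a) *every object of $\mathrm{Sep}(G)$ is standard;* (b) *$Y\mapsto\mathbb S_G^Y$ is an anti-equivalence from finite $G$-sets to $\mathrm{Sep}(G)$;* (c) *the Galois groupoid is trivial;* (d) *$G$ is solvable and each of its elements has prime power order.*

The structure of the groups in (d) was determined by Higman [Hig].

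**Theorem D.** *If $G$ is $p$-toral, then $\mathrm{Sep}(G)^{\mathrm{op}}$ is the category of finite $\pi_0G$-sets. For $G=O(2)\times C_3$, the Galois groupoid is connected and its fundamental group is not topologically finitely generated.*

The proof uses neither Tate constructions nor the Segal conjecture, on which [NPR2] relies. We extend to separable algebras the analysis of marks and prime ideals due to Dress [Dre] and tom Dieck [tD]; compare also [BM]. We then build algebras Zariski-locally on $\operatorname{Spec}A(G)$. The use of equivariant sheaves on $S(G)$ and of toral links is inspired by Greenlees's rational theory [Gre].

## 2. Background

Unless stated otherwise, $G$ is compact Lie. We write ${}^gH=gHg^{-1}$, and $H_0$ for the identity component.

### Groups

We use three standard facts.

**(G1)** (Montgomery–Zippin; [Bre, II.5.6].) Given $K$ and a neighbourhood $\Omega$ of $1\in G$, every subgroup close enough to $K$ is ${}^gH$ with $g\in\Omega$ and $H\le K$.

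Consequently, an equivariant fibrewise map between equivariant covers of $S(G)$, or of an invariant open subset, is continuous provided that for each $K$ its restriction over $S(K)$ is continuous at the points above $K$.

**(G2)** If a $K$-space $E$ has finitely many orbit types, then $E^H=E^K$ for all $H\le K$ near $K$. Indeed, the subgroups conjugate into a given proper subgroup form a compact subset of $S(K)$ that misses $K$.

**(G3)** If a $p$-toral group $P$ acts smoothly on a closed manifold $M$, then $\chi(M^P)\equiv\chi(M)\pmod p$, with equality if $P$ is a torus.

**Lemma 2.1.** (a) *If $(J,L)$ and $(L,L')$ are toral links, so is $(J,L')$.*

(b) *If $p_n$-links $(H_n,K_n)$ converge to $(H,K)$, then $(H,K)$ is a $p_n$-link for all large $n$.*

*Proof.* (a) The group $L$ acts trivially on the Lie algebra of $L/J$. By averaging, the central torus $Z(L)_0$ surjects onto $L/J$. Thus $L'=J\cdot Z(L)_0Z(L')_0$, and $Z(L)_0Z(L')_0$ is a torus centralizing $J$.

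(b) Normality passes to the limit. By (G1) we may assume $K_n\le K$. By (G1) inside $K$ and normality of $H$, we then have $H_n\le H$ for large $n$. So the images $Q_n$ of $K_n$ in $Q=K/H$ are $p_n$-toral, and they converge to $Q$.

Let $N$ be the normalizer of a maximal torus of $Q$. Since $\chi(Q/N)=1$, each $Q_n$ fixes a point of $Q/N$. By (G2), so does $Q$. Hence $Q=N$ and $Q_0$ is a torus. Finally, $Q_n$ meets every component of $Q$ for large $n$, so $\pi_0Q$ is a $p_n$-group. ∎

### Equivariant spectra

For (F1)–(F4) see [LMS, Chapters II, IV, V] and [Sch, Chapter 3]. For $H\le K$ and $a\in\pi_0^KM$, write $\Phi^Ha\in\pi_0\Phi^HM$ for the geometric fixed points of the restriction of $a$.

**(F1)** The functors $\Phi^H$ are symmetric monoidal, preserve colimits, and are jointly conservative. Also $\Phi^H\Sigma^\infty_+Y=\Sigma^\infty_+Y^H$.

**(F2)** A $G$-spectrum $M$ is connective if and only if every $\Phi^HM$ is. In that case $\pi_0^KM\to\pi_0\Phi^KM$ is onto, and its kernel is generated by the degree-zero transfers $\mathrm{tr}_J^K$ from proper subgroups. This follows from isotropy separation and the Wirthmüller isomorphism.

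**(F3)** For $H,J\le K$ and $a\in\pi_0^JM$,
$$\Phi^H(\mathrm{tr}_J^Ka)=\sum_C\chi(C)\,\Phi^H(k_C\cdot a).$$
Here $C$ runs over the components of $(K/J)^H$, and $k_CJ\in C$. Indeed, $\Phi^H$ takes the Becker–Gottlieb transfer of $K/J$ to that of $(K/J)^H$.

**(F4)** For a $G$-space $Y$, the maps $\Phi^H\colon\pi_0^G\Sigma^\infty_+Y\to H_0(Y^H)$ are jointly injective. The ring $A(G)$ is additively generated by the elements $\mathrm{tr}_J^G1$. See [Sch, Theorem 3.3.15].

**(F5)** ([Cno, §4.1].) There is a contravariant functor $B\mapsto\mathrm{Sp}_G(B)$ from $G$-spaces to presentably symmetric monoidal stable $\infty$-categories, taking colimits to limits. It has $\mathrm{Sp}_G(G/H)\simeq\mathrm{Sp}_H$, and maps of orbits act by restriction and conjugation. Each pullback $j^*$ has a left adjoint $j_!$ satisfying base change and the projection formula.

For $f\in A(G)$ put $f(H)=\Phi^Hf\in\mathbb Z$. By the facts above, this function is locally constant and conjugation invariant. It satisfies $f(H)\equiv f(K)\pmod p$ on $p$-links.

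### Separable algebras

A commutative algebra $R$ is separable if $R\otimes R\to R$ has a bimodule section. We use the following results.

* A separable commutative algebra in the homotopy category lifts uniquely to a commutative algebra. Mapping spaces out of the lift are the sets of homotopy ring maps [Ram, Theorem B].
* Forming separable commutative algebras commutes with limits of symmetric monoidal stable $\infty$-categories [Ram, Corollary 3.24]. So does forming dualizable objects [Lur, 4.6.1.11].
* Every dualizable separable commutative algebra in $\mathrm{Sp}$ is a finite product of copies of $\mathbb S$ [NP, Corollary 10.6].

### Localization

Fix $f\in A(G)$. Let $\mathbf 1_f=\mathbb S_G[f^{-1}]$, and let $\mathcal C_f\subset\mathrm{Sp}_G$ be its category of modules. Then $\Phi^H\mathbf 1_f=\mathbb S[1/f(H)]$.

Let $\mathrm{Sep}_f$ consist of the dualizable separable commutative algebras $R$ in $\mathcal C_f$ such that each $\Phi^HR$ is a finite product of copies of $\mathbb S[1/f(H)]$. By the last result quoted, $\mathrm{Sep}_1=\mathrm{Sep}(G)$.

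Put $S_f=\{H:f(H)\ne0\}$, a clopen subset of $S(G)$. Call a $p$-link $(H,K)$ *admissible* if $p\nmid f(H)$. By Lemma 2.1(b), the space $\Lambda_f\subset S_f\times S_f$ of admissible links is compact. Define $\mathrm{Sys}_f$ like $\mathrm{Sys}(G)$, using only $S_f$ and admissible $p$-links. Write $X|_f$ for the restriction of a system $X$.

## 3. The system of an algebra

Throughout this section and the next, let $R\in\mathrm{Sep}_f$. For $H\in S_f$ put $X_H=\mathrm{Hom}_{\mathrm{ring}}(\pi_0\Phi^HR,\mathbb Q)$, so that
$$\pi_0\Phi^HR=\mathbb Z[1/f(H)]^{X_H}.$$
Let $X=X(R)=\coprod_H X_H$. For $x\in X_H$ and $K\ge H$ we get a ring map
$$\phi_x\colon\pi_0^KR\to\mathbb Z[1/f(H)],\qquad a\mapsto x(\Phi^Ha).$$
Conjugation makes $G$ act on $X$, with $\phi_{gx}(g\cdot a)=\phi_x(a)$. Both $K$ and $(N_GK)_0$ act trivially on $\pi_0^KR$.

By (F2), $R$ is connective. For each $x\in X_K$ we can therefore choose $a_x\in\pi_0^KR$ with
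$$\phi_{x'}(a_x)=\delta_{xx'}\qquad(x'\in X_K).$$

**Lemma 3.1.** *The maps $\phi_x$, for $x\in X$, are jointly injective on $\pi_0^GR$.*

*Proof.* Choose a disjoint union of orbits $Y$ and a map $\mathbf 1_f\otimes Y_+\to R$ that is onto on every $\pi_0^H$. Its fibre $F$ is connective. The dual $R^\vee$ in $\mathcal C_f$ has connective geometric fixed points. Hence $[R,\Sigma F]=\pi_{-1}^G(R^\vee\otimes F)=0$, and $R$ is a retract of $\mathbf 1_f\otimes Y_+$.

Suppose $m\in\pi_0^G\Sigma_+^\infty Y$ maps to zero in $H_0(Y^H)[1/f(H)]$ for every $H$. Since $H_0$ is torsion-free, $\Phi^H(fm)=0$ for every $H$. So $fm=0$ by (F4). ∎

**Proposition 3.2.** *There is a unique topology on $X$ such that*

1. *$X\to S_f$ is a $G$-equivariant finite covering space;*
2. *for every $K$ and $a\in\pi_0^KR$, the function $y\mapsto\phi_y(a)$ is locally constant on the part of $X$ over $S(K)$.*

*Ring maps induce continuous maps.*

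*Proof.* Fix $K\in S_f$.

*Step 1: subgroups of $K$.* We claim that for $H\le K$ near $K$ there is a bijection $\sigma_H\colon X_K\to X_H$ with $\phi_{\sigma_Hx'}(a_x)=\delta_{xx'}$. We also claim that for each $a\in\pi_0^KR$,
$$\phi_{\sigma_Hx}(a)=\phi_x(a)\quad\text{for }H\le K\text{ sufficiently near }K.\tag{3.1}$$

The $a_x$ define a map of $K$-spectra $\bigoplus_x\mathbf 1_f\to R$. Its cofibre $C$ is a compact $\mathbf 1_f$-module with $\Phi^KC=0$. By isotropy separation and compactness, $C$ is a retract of $E_+\otimes C$ for a finite $K$-complex $E$ with $E^K=\emptyset$. By (G2), $\Phi^HC=0$ near $K$. There the $\Phi^Ha_x$ form a basis of $\pi_0\Phi^HR$.

By (F2), (F3) and (G2), an element of $\pi_0^KR$ killed by $\Phi^K$ is killed by $\Phi^H$ near $K$. Applied to $a_xa_{x'}-\delta_{xx'}a_x$, this shows that the basis consists of the primitive idempotents, which gives $\sigma_H$. Applied to $a-\sum_x\phi_x(a)a_x$, with denominators cleared, it gives (3.1).

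*Step 2: charts.* Choose an open neighbourhood $V_0$ of $K$ in $S(K)$ on which $\sigma_H$ is defined and $(G/K)^H=(G/K)^K$. Choose an open neighbourhood $\Omega$ of $1\in G$ with $\Omega^{-1}\Omega\cap N_GK\subset(N_GK)_0$. By (G1), the set $V=\{{}^gH:g\in\Omega,\ H\in V_0\}$ is open. For $x\in X_K$ define a section over $V$ by
$$\tilde x({}^gH)=g\,\sigma_Hx.$$

To see that it is well defined, suppose ${}^gH={}^{g'}H'$ and put $n=g^{-1}g'$. Then $nK\in(G/K)^H=(G/K)^K$, so $n\in(N_GK)_0$. Thus $n$ fixes $a_x$, and $n\sigma_{H'}x=\sigma_Hx$. The sections $\tilde x$ trivialize $X$ over $V$.

Now let $K'={}^gH\in V$ and $x'=\tilde x(K')$. Let $\tilde x'$ be a section built in the same way at $K'$, with any choices. For $H'\le K'$ near $K'$, the point $\tilde x(H')$ is the unique $y\in X_{H'}$ with $\phi_y(g\cdot a_x)=1$. By (3.1) at $K'$, it equals $\tilde x'(H')$. Both sections commute with conjugation of such $H'$ by elements near $1$. By (G1) they agree on a neighbourhood of $K'$.

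So the transition functions are locally constant, and the charts define a covering space. Each $g\in G$ carries charts to charts, and the sections commute locally with elements near $1$. Hence the action is continuous.

For (2), let $a\in\pi_0^JR$ and $K\le J$. By (G1) inside $J$, subgroups of $J$ near $K$ have the form ${}^gH$ with $g\in J$ near $1$ and $H\le K$ near $K$. Then $\phi_{g\sigma_Hx}(a)=\phi_{\sigma_Hx}(a)=\phi_x(a)$.

*Step 3: naturality and uniqueness.* For any topology satisfying (1) and (2), the sheet through $x\in X_K$ over subgroups of $K$ near $K$ is $\{y:\phi_y(a_x)=1\}$. Given $u\colon R\to R'$, property (2) for $u(a_x)$ shows that $X(u)$ maps such sheets to such sheets. So $X(u)$ is continuous by (G1). Taking $u=\mathrm{id}$ gives uniqueness. ∎

**Proposition 3.3.** *Let $(H,K)$ be an admissible $p$-link. For each $y\in(X_H)^K$ there is a unique $s(y)\in X_K$ with*
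$$\phi_y\equiv\phi_{s(y)}\pmod p\quad\text{on }\pi_0^KR.\tag{3.2}$$
*The map $s\colon (X_H)^K\to X_K$ is bijective, and it is independent of $p$ if the link is toral. The maps $r^K_H=s^{-1}$ make $X$ an object of $\mathrm{Sys}_f$, functorially in $R$.*

*Proof.* Let $J<K$ be proper. By (F3), $\phi_y(\mathrm{tr}_J^Ka)$ is zero unless $H\le J$, in which case it is $\chi(K/J)\phi_y(a)$. In that case $K/H$ acts on $K/J$ without fixed points, so $p\mid\chi(K/J)$.

By (F2), $\phi_y\bmod p$ therefore factors through a ring map $\mathbb Z[1/f(K)]^{X_K}\to\mathbb F_p$. This map is given by a unique point $s(y)$. For a toral link $\chi(K/J)=0$, so $\phi_y=\phi_{s(y)}$ exactly. Uniqueness makes $s$ natural in $R$.

*Injectivity.* We have $X(R\otimes R)_H=X_H\times X_H$, and $s(y,y')=(sy,sy')$ by naturality. The separability idempotent $e\in\pi_0^G(R\otimes R)$ satisfies $\phi_{(y,y')}(e)=\delta_{yy'}$. So (3.2) gives $\delta_{yy'}\equiv\delta_{sy,sy'}\pmod p$.

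*Surjectivity.* Let $t\colon R\to\mathbf 1_f$ be the trace map of the dualizable algebra $R$. Symmetric monoidal functors preserve traces, so $\Phi^H(ta)=\sum_{y\in X_H}\phi_y(a)$. For $x\in X_K$, the congruence (3.2) for the algebra $\mathbf 1_f$ gives
$$1=\Phi^K(ta_x)\equiv\sum_{y\in X_H}\phi_y(a_x)\equiv\sum_{y\in(X_H)^K}\phi_y(a_x)\equiv|s^{-1}(x)|\pmod p.$$
The middle step holds because $\phi_y(a_x)$ is constant on the orbits of the finite $p$-group $\pi_0(K/H)$.

*The axioms.* (S1) and (S2) are now clear. For (S3), the point $r^H_Jr^K_Hx$ is $K$-fixed by (S2), and its character is congruent to $\phi_x$ on $\pi_0^KR$. So it equals $r^K_Jx$.

For (S4), let admissible $p_n$-links $(H_n,K_n)$ converge to $(H,K)$, and let $x_n\in X_{K_n}$ converge to $x$. By (G1) assume $K_n\le K$. Since $X$ is compact, it suffices to show that every limit $y$ of a subsequence of $y_n=r^{K_n}_{H_n}x_n$ equals $r^K_Hx$. Such a $y$ is $K$-fixed. For large $n$ in the subsequence, $(H,K)$ is an admissible $p_n$-link by Lemma 2.1(b), and
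$$\phi_y(a_x)=\phi_{y_n}(a_x)\equiv\phi_{x_n}(a_x)=1\pmod{p_n}.$$
Hence $s(y)=x$. ∎

By the characterizations in these two propositions, $X(-)$ commutes with restriction to subgroups, with conjugation, and with inverting further elements of $A(G)$.

For a finite $G$-set $Y$, the system of $\mathbb S_G^Y$ is
$$\underline Y=\{(H,y):y\in Y^H\}\subset S(G)\times Y,$$
with the inclusions as the maps $r$. To see this, apply naturality to the maps of $K$-algebras $\mathbb S_K^Y\to\mathbb S_K$ given by the points of $Y^K$.

## 4. Full faithfulness

Fix a prime $p$, and consider the points of $X$ over subgroups $H$ with $p\nmid f(H)$. Let $\sim_p$ be the equivalence relation on them generated by $x\sim_p gx$ and by $x\sim_p r^K_Hx$ for $p$-links. Call such a point $z\in X_K$ *$p$-maximal* if $G_z/K$ is finite of order prime to $p$, where $G_z$ is the stabilizer. In that case $W_GK$ is finite.

**Lemma 4.1.** *Every such point is $\sim_p$-equivalent to a $p$-maximal one. Moreover, $x\sim_px'$ if and only if $\phi_x\equiv\phi_{x'}\pmod p$ on $\pi_0^GR$.*

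*Proof.* Let $x\in X_H$ and $J=O^pH$, and let $L/J$ be a maximal torus of $W_GJ$. Then $W_GL$ is finite by Lemma 2.1(a). Also $O^pL=L$, because $\pi_0L$ is a quotient of $\pi_0J$.

The connected group $L/J$ fixes $r^H_Jx$, so $r^H_Jx=r^L_Jy$ for some $y\in X_L$. Let $K/L$ be a Sylow $p$-subgroup of $G_y/L$. Then $y=r^K_Lz$ for some $z\in X_K$. We have built a chain
$$H\trianglerighteq O^pH\trianglelefteq L\trianglelefteq K,\qquad L/O^pH\text{ a torus},\quad L=O^pK.\tag{4.1}$$
Since $G_z$ normalizes $L=O^pK$, it fixes $y$. Thus $|G_z/K|$ divides $[G_y:K]$, and $z$ is $p$-maximal.

The "only if" statement follows from (3.2). For the converse we may assume that the two points $z\in X_K$ and $z'\in X_{K'}$ are $p$-maximal. Put $b=\mathrm{tr}_K^Ga_z$. By (F3), for $v\in X_K$,
$$\phi_v(b)=|\{w\in W_GK:wz=v\}|.\tag{4.2}$$
Hence $\phi_{z'}(b)\equiv\phi_z(b)\not\equiv0$. By (F3), $K'$ is conjugate into $K$. By symmetry they are conjugate, so we may assume $K'=K$. Then (4.2) shows $z'\in W_GK\cdot z$. ∎

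Call $U\subset X$ *saturated* if it is clopen and $G$-invariant, and $x\in U\Leftrightarrow r^K_Hx\in U$ for all admissible links.

**Proposition 4.2.** *The assignment $e\mapsto\{x:\phi_x(e)=1\}$ is a bijection from the idempotents of $\pi_0^GR$ to the saturated subsets of $X$.*

*Proof.* It is well defined by Propositions 3.2 and 3.3, and injective by Lemma 3.1.

The $\phi_x$ embed $\pi_0^GR$ in $\Gamma=C(X,\mathbb Z)[f^{-1}]$, where $C(X,\mathbb Z)$ is the ring of locally constant functions. The ring $\Gamma$ is generated by $f^{-1}$ and idempotents, so it is integral over $\pi_0^GR$. Hence $\operatorname{Spec}\Gamma\to\operatorname{Spec}\pi_0^GR$ is closed and onto, and primes lying over maximal ideals are maximal. Since $X$ is compact, each maximal ideal of $\Gamma$ is the kernel of evaluation mod $p$ at some $x\in X_H$ with $p\nmid f(H)$.

A saturated set $U$ and its complement split $\operatorname{Spec}\Gamma$ into two clopen sets. Their images are closed and cover $\operatorname{Spec}\pi_0^GR$. If the images met, they would share a maximal ideal. Then $\phi_x\equiv\phi_{x'}\pmod p$ for some $x\in U$ and $x'\notin U$, contradicting Lemma 4.1. So the images are complementary clopen sets, and they give the required idempotent. ∎

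**Corollary 4.3.** *The functor $X\colon\mathrm{Sep}_f^{\mathrm{op}}\to\mathrm{Sys}_f$ is fully faithful.*

*Proof.* A map $R\to R'$ is the same as an $R'$-algebra map $R\otimes R'\to R'$. Such a map is a base change of $R\otimes R\to R$, so it is the localization at a unique idempotent. Thus maps $R\to R'$ correspond to idempotents $e\in\pi_0^G(R\otimes R')$ for which $R'\to(R\otimes R')[e^{-1}]$ is an equivalence.

We have $X(R\otimes R')=X(R)\times_{S_f}X(R')$. By Proposition 4.2 and (F1), these idempotents correspond to the saturated subsets that project bijectively to $X(R')$. Because the maps $r$ are injective, these subsets are exactly the graphs of morphisms $X(R')\to X(R)$. ∎

## 5. Realization: proof of Theorem A

Let $X\in\mathrm{Sys}(G)$. We must realize it by an algebra. By induction on $(\dim G,|\pi_0G|)$, assume Theorem A for all proper subgroups of $G$.

**Proposition 5.1.** *If $f(G)=0$, then $X|_f\cong X(R)$ for some $R\in\mathrm{Sep}_f$.*

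*Proof.* Let $\mathcal O$ be the orbit $\infty$-category of $G$. Let $\mathcal O_{\mathcal P}$ be the full subcategory on the orbits $G/H$ with $H\neq G$. Their colimit is the universal space $E\mathcal P$ of the family of proper subgroups. By (F5),
$$\mathrm{Sp}_G(E\mathcal P)\simeq\lim_{T\in\mathcal O_{\mathcal P}^{\mathrm{op}}}\mathrm{Sp}_G(T).$$

Let $j\colon E\mathcal P\to *$. Since $E\mathcal P\times E\mathcal P\simeq E\mathcal P$, base change gives $j^*j_!\simeq\mathrm{id}$. By the projection formula, $j_!$ preserves $f$-local objects and $j_!j^*M\simeq E\mathcal P_+\otimes M$. For $M\in\mathcal C_f$ we have $\Phi^GM=0$, so the counit is an equivalence. Thus $j^*$ identifies $\mathcal C_f$ with the $f$-local objects of the limit.

We now construct an algebra in the limit. Consider the two presheaves of groupoids on $\mathcal O$ given by
$$\mathcal A(T)=\{\text{dualizable separable commutative algebras in }\mathrm{Sp}_G(T)\}^{\simeq},$$
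$$\mathcal B(T)=\mathrm{Fun}\big((\mathcal O_{/T})^{\simeq},\mathrm{Fin}^{\simeq}\big).$$
The presheaf $\mathcal B$ is the right Kan extension of the constant presheaf $\mathrm{Fin}^\simeq$ from the core $\mathcal O^\simeq$.

For $T=G/H$, the functor $\Phi^H$ is the localization of $\mathrm{Sp}_G(T)$ away from the objects induced along non-invertible maps of orbits. It is therefore natural for equivalences of orbits, and so is $R\mapsto X(R)_H$. By adjunction we get a map of presheaves $\mathcal A\to\mathcal B$. On $G/H$ it sends $R$ to the finite sets $X(R)_J$, for $J\le H$, with their conjugation maps.

The fibres and conjugation maps of $X$ give a global section of $\mathcal B$. Let $\mathcal R$ be the fibre of $\mathcal A\to\mathcal B$ over this section. A point of $\mathcal R(G/H)$ is a pair $(R,\theta)$, where $R\in\mathrm{Sep}(H)$ and $\theta\colon X(R)\to X|_{S(H)}$ is an $H$-equivariant fibrewise bijection.

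Let $\mathcal R^0\subset\mathcal R$ consist of the components where $\theta$ is an isomorphism of systems. This condition is preserved by restriction and conjugation, so $\mathcal R^0$ is a subpresheaf. By induction, $\mathcal R^0(T)$ is contractible for each $T\in\mathcal O_{\mathcal P}$. Its limit over $\mathcal O_{\mathcal P}^{\mathrm{op}}$ is therefore contractible.

A point of this limit gives a dualizable separable commutative algebra in $\mathrm{Sp}_G(E\mathcal P)$. Inverting $f$ yields $R\in\mathrm{Sep}_f$, together with a $G$-equivariant bijection $X(R)\to X|_f$. Over $S(H)\cap S_f$ this bijection is an isomorphism of systems, for every proper $H$. Since $G\notin S_f$, it respects all admissible links, and it is a homeomorphism by (G1). ∎

**Proposition 5.2.** *Let $p$ be a prime and $L=O^pG$, and let $Y$ be the finite $G$-set $X_L$. There is $f\in A(G)$ with $p\nmid f(G)$ and $X|_f\cong\underline Y|_f$.*

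*Proof.* Let $\Sigma=\{f:p\nmid f(G)\}$, a multiplicative set, and let $Z=\bigcap_{f\in\Sigma}S_f$. Considering the elements $f-f(H)$ shows that
$$Z=\{H:f(H)\equiv f(G)\pmod p\ \text{ for all }f\in A(G)\}.$$

*Step 1: an isomorphism over $Z$.* Let $H\in Z$, and apply the proof of Lemma 4.1 to $\mathbb S_G$. The point over $G$ is $p$-maximal, so the chain (4.1) ends in $K=G$. Thus $(O^pH,L)$ is a toral link, and hence so is $(H',L)$, where $H'=H\cap L$. In particular $r^L_{H'}$ is bijective.

The pair $(H',H)$ is a $p$-link, so we may define
$$\theta_H=(r^L_{H'})^{-1}r^H_{H'}\colon X_H\longrightarrow Y.$$
By (S1) and (S2), $\theta_H$ is a bijection onto $Y^H$, and $\theta$ is $G$-equivariant. The map $H\mapsto H\cap L$ is continuous because $L$ is clopen in $G$. So $\theta\colon X|_Z\to\underline Y|_Z$ is a homeomorphism by (S4).

Let $(H,K)$ be a $p$-link in $Z$ and put $K'=K\cap L$. Then $H'\trianglelefteq K$. The group $K/H'$ is $p$-toral, since it maps onto $K/H$ with kernel the finite $p$-group $H/H'$. Its open subgroup $K'/H'$ is $p$-toral too. So (S3) gives
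$$r^L_{H'}\theta_Hr^K_H=r^K_{H'}=r^{K'}_{H'}r^K_{K'}=r^{K'}_{H'}r^L_{K'}\theta_K=r^L_{H'}\theta_K.$$
Hence $\theta$ respects all $p$-links in $Z$.

*Step 2: spreading out.* An isomorphism of finite covers over a closed subset of a compact Hausdorff space extends to a neighbourhood. The compact sets $S_f$, for $f\in\Sigma$, form a downward directed family with intersection $Z$. So $\theta$ extends to an isomorphism of covers over some $S_{f_0}$ with $f_0\in\Sigma$.

For multiples $f\in\Sigma$ of $f_0$, consider two sets:

* the pairs $(g,H)\in G\times S_f$ at which $\theta$ is not equivariant;
* the links in $\Lambda_f$ that $\theta$ does not respect.

Both are compact, since two continuous lifts to a covering space agree on an open set. Both shrink as $f$ becomes more divisible.

Every prime $\ell\ne p$ lies in $\Sigma$, so $\bigcap_{f\in\Sigma}\Lambda_f$ consists of $p$-links in $Z$. By Step 1, each of the two families therefore has empty intersection. Hence both sets are empty for some $f$. ∎

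*Proof of Theorem A.* Let $I\subset A(G)$ be the ideal generated by the $f$ for which $X|_f$ is realized in $\mathrm{Sep}_f$. By Proposition 5.1, $I$ contains the kernel of the surjection $A(G)\to\mathbb Z$, $f\mapsto f(G)$. By Proposition 5.2, its image in $\mathbb Z$ is contained in no ideal $(p)$. So $I=A(G)$.

Choose such elements $f_1,\dots,f_n$ generating the unit ideal, with realizations $R_i$. Zariski descent gives
$$\mathrm{Sp}_G\simeq\lim_{\emptyset\ne J\subset\{1,\dots,n\}}\mathcal C_{f_J},\qquad f_J=\prod_{i\in J}f_i.$$
By Corollary 4.3, the groupoid of realizations of $X|_{f_J}$ is contractible for every $J$. So the $R_i$ glue to an algebra $R\in\mathrm{Sep}(G)$, with compatible isomorphisms $X(R)|_{f_i}\cong X|_{f_i}$.

The $S_{f_i}$ form an open cover of $S(G)$, and every link is admissible for some $f_i$. So these isomorphisms glue to $X(R)\cong X$. Together with Corollary 4.3 for $f=1$, this proves the theorem. ∎

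## 6. Galois theory: proof of Theorem B

Recall from [Mat] that $R$ is a *finite cover* if $R\otimes D\simeq\prod_{i=1}^mD[e_i^{-1}]$ as $D$-algebras, for some descendable commutative algebra $D$ and idempotents $e_i$. Here *descendable* means that $D$ generates the whole category as a thick tensor ideal. Finite covers are dualizable and separable [NP, Theorem A].

Finite étale $A(G)$-algebras embed fully faithfully in finite covers [Mat, Proposition 6.10]. Call the covers in the image *algebraic*. The cover attached to an étale algebra $B$ is a retract of some $\mathbb S_G^n$, with $\pi_0^G=B$.

For $G$ compact Lie and $R\in\mathrm{Sep}(G)$, it suffices to prove the following two implications.

**If $R$ is a finite cover, all $r^K_H$ are bijective.** Write $1=\sum_n\epsilon_n$ as a sum of orthogonal idempotents of $\pi_0^GD$, with $R\otimes D[\epsilon_n^{-1}]$ free of rank $n$ over $D[\epsilon_n^{-1}]$. Such a decomposition is unique over any commutative algebra where it exists. So the two images of $\epsilon_n$ in $\pi_0^G(D\otimes D)$ agree.

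We have $\mathbb S_G\simeq\operatorname{Tot}D^{\otimes\bullet+1}$, and forming idempotents commutes with limits [Mat, §§2–3]. Hence the $\epsilon_n$ come from $A(G)$.

Descendability gives $\Phi^HD\ne0$. So $|X_H|$ is the unique $n$ with $\epsilon_n(H)=1$. On a $p$-link, $\epsilon_n(H)\equiv\epsilon_n(K)\pmod p$. Hence $|X_H|=|X_K|$, and the injection $r^K_H$ is bijective.

**If all $r^K_H$ are bijective, $R$ is algebraic.** Let $\mathfrak m\subset A(G)$ be a maximal ideal. By Section 4 applied to $\mathbb S_G$, we have $\mathfrak m=\{f:p\mid f(K)\}$ for some $p$ and $K$ with $W_GK$ finite of order prime to $p$. By (S1), every Sylow subgroup of $W_GK$ acts trivially on $X_K$, so $W_GK$ does too.

By (F3), the elements $b_x=\mathrm{tr}_K^Ga_x$ satisfy $\phi_{x'}(b_x)=|W_GK|\,\delta_{xx'}$ for $x,x'\in X_K$. They define a map
$$\beta\colon\bigoplus_{x\in X_K}\mathbb S_G\to R.$$
We check on each $\Phi^H$ that the localization $\beta_{\mathfrak m}$ is an equivalence.

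* Suppose $f(H)\not\equiv f(K)\pmod p$ for some $f$. Then $f-f(H)\notin\mathfrak m$ vanishes at $H$, so $\Phi^H$ of both localized spectra is zero.
* Otherwise, localization at $\mathfrak m$ becomes $p$-localization after applying $\Phi^H$. By Lemma 4.1 for $\mathbb S_G$, a chain of $p$-links and conjugations joins $H$ to $K$. This chain gives a bijection $X_H\cong X_K$ that preserves characters mod $p$. So the matrix $(\phi_y(b_x))$ of $\Phi^H\beta$ is square and invertible mod $p$.

The cofibre of $\beta$ is compact, so $\beta[f^{-1}]$ is an equivalence for some $f\notin\mathfrak m$. Thus $R$ is Zariski-locally free of finite rank, and $B=\pi_0^GR$ is a finitely generated projective $A(G)$-module.

Choose a retract $P$ of some $\mathbb S_G^n$ with $\pi_0^GP=B$. The resulting map $P\to R$ is locally an equivalence, hence an equivalence. The functor $\pi_0^G$ is a symmetric monoidal equivalence from the homotopy category of such retracts to finitely generated projective $A(G)$-modules. So $B$ is separable, hence finite étale. Moreover, $R$ is isomorphic to the algebraic cover of $B$ as a homotopy ring. By [Ram, Theorem B] they are equivalent as commutative algebras.

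**Compact Hausdorff groups.** A separable algebra in the homotopy category of compact objects is given by finitely many maps and relations. So a finite cover $R$ in $\mathrm{Sp}_G$ is inflated from some $R_N\in\mathrm{Sep}(G/N)$ with $G/N$ Lie.

For $N'\le N$, inflation identifies $\mathrm{Sp}_{G/N}$ with the localization of $\mathrm{Sp}_{G/N'}$ away from the orbits $G/H$ with $N\not\le H$ [LMS, II.9]. Passing to the colimit gives a colimit-preserving symmetric monoidal retraction $\mathrm{Sp}_G\to\mathrm{Sp}_{G/N}$ of inflation. It sends $R$ to $R_N$, which is therefore a finite cover. So $R_N$ is algebraic, and hence so is $R$. ∎

## 7. Explicit consequences

### Proof of Theorem C

(1) For finite $G$ the continuity conditions are empty. For a $p$-link $(H,K)$ we have $O^pH=O^pK=:J$, and (S3) forces
$$r^K_H=(r^H_J)^{-1}r^K_J.$$
Conversely, take arbitrary data as in the statement, extend them to all subgroups by conjugation, and put $r^J_J=\mathrm{id}$. The displayed formula then defines maps satisfying (S1)–(S3). Since $O^pH\ne H$ exactly when $p$ divides $|H^{\mathrm{ab}}|$, Theorem A gives (1).

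(2) A finite group is generated by its Sylow subgroups. So all maps $r$ are bijective exactly when each $W_GH$ acts trivially on $X_H$. By Theorem B and (1), finite covers are therefore local systems of finite sets on the following graph. Its vertices are the classes $(H)$. It has one edge from $(H)$ to $(O^pH)$ for each prime $p$ dividing $|H^{\mathrm{ab}}|$.

Edges preserve the class of the last term of the derived series. Each non-perfect subgroup has an edge to a smaller one. So the components correspond to the classes of perfect subgroups. In each component, the number of edges minus the number of vertices plus one is the stated sum.

(3) All terms of that sum are nonnegative. So (c) holds exactly when $G$ is solvable and every $H^{\mathrm{ab}}$ has prime power order. If distinct primes $p,q$ divide $|H^{\mathrm{ab}}|$, then $H$ has an element of order divisible by $pq$. Conversely, such an element generates such an $H$. Thus (c) and (d) are equivalent.

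Assume (d). Each $H\neq1$ has a unique prime $p$ with $H^-:=O^pH\ne H$. Given a system $X$, put $Y=X_1$, $\iota_1=\mathrm{id}$ and $\iota_H=\iota_{H^-}r^H_{H^-}$. By induction, the $\iota_H$ are bijections $X_H\to Y^H$ compatible with conjugation. They respect the data in (1) by construction. So $X\cong\underline{X_1}$ naturally, which gives (b).

Clearly (b) implies (a). Finally, assume (a). A standard finite cover $\underline Y$ has trivial action on $Y=\underline Y_1$. So every finite local system on the graph is constant. Hence the graph is a tree, which is (c). ∎

For example, in $S_5$ the only class with a nonzero term in (2) is $C_6$. In $\mathrm{SL}_2(\mathbb F_5)$ the only such classes are $C_6$ and $C_{10}$. The ranks are thus $[1,0]$ and $[2,0]$, in agreement with the computer calculations in [NPR2].

### Proof of Theorem D

Let $G$ be $p$-toral and $T=G_0=O^pG$. For any $H$, the chain $H\trianglerighteq H\cap T\trianglelefteq T\trianglelefteq G$ consists of $p$-links. So $Z=S(G)$ in Proposition 5.2. Step 1 of its proof gives a natural equivariant homeomorphism $\theta\colon X\to\underline{X_T}$ that respects $p$-links, and in particular toral links.

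Let $(H,K)$ be an $\ell$-link with $\ell\ne p$. Then $K=H(K\cap T)$, so $K/H$ is an $\ell$-toral subgroup of the fixed group $F=(T/(H\cap T))^H$. The norm map for the finite $p$-group $H/(H\cap T)$ has connected image, and on $F$ it is multiplication by a power of $p$. Hence $\pi_0F$ is a $p$-group, and $K/H\subset F_0$.

Let $K'$ be the product of $H$ with the preimage of $F_0$ in $T$. Both $(H,K')$ and $(K,K')$ are toral links, and $r^K_H=r^{K'}_H(r^{K'}_K)^{-1}$ by (S3). So $\theta$ respects $(H,K)$ too. Thus $X\mapsto X_T$ and $Y\mapsto\underline Y$ are inverse equivalences.

Now let $G=O(2)\times C_3$. Every subgroup is solvable, so it is joined to the trivial subgroup by links. By Proposition 4.2, $A(G)$ has no nontrivial idempotents, and the Galois groupoid is connected.

For $n\ge3$ let $D_n\subset O(2)\times1$ be dihedral of order $2n$, with rotation subgroup $Z_n$. Its conjugacy class is clopen in $S(G)$ by (G1). It occurs in no nontrivial toral link, because it is finite and has finite normalizer. Let $u_n\colon S(G)\to\mathbb Z/2$ be the indicator function of this class.

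Put $X^n=S(G)\times\mathbb Z/2$, with trivial action on the second factor. Let $r^K_H$ add $u_n(H)+u_n(K)$ on $3$-links, and let it be the identity on $p$-links for $p\ne3$. These rules agree on toral links. Axioms (S1)–(S3) are immediate, and (S4) follows from Lemma 2.1(b). By Theorems A and B, $X^n$ defines a finite cover of degree two.

The monodromy of $X^n$ around the loop of links
$$Z_m\ \triangleleft\ D_m\ \triangleleft\ D_m\times C_3\ \triangleright\ Z_m\times C_3\ \triangleright\ Z_m$$
is nontrivial exactly when $m=n$. So there are infinitely many non-isomorphic double covers, and the Galois group is not topologically finitely generated. ∎
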